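# The minimax rate for the factor distribution in high-dimensional factor models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax rate for estimating the density of the latent factors in a linear factor model with unknown loadings. The rate is exact, including logarithms, in the sample size, the ambient dimension and the strength of the weakest factor. Once that strength exceeds $\log n$, the rate is the same whether the noise is Gaussian or each coordinate has its own unknown heavy-tailed law. An explicit estimator attains it without knowing the smoothness or the strength. For Gaussian noise we also find the exact $L^1$ rate for the density of the observations. The case of Gaussian noise and pervasive factors settles the minimax problems left open by Chakraborty and Dunson (2026).

## 1. Introduction

### 1.1 The model

We observe $n$ independent copies of
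$$Y=\Lambda\eta+\epsilon\in\mathbb R^D,$$
where $\eta\in\mathbb R^d$ has density $g$ and is independent of $\epsilon$. Write $f^*(t)=\int e^{it\cdot x}f(x)\,dx$. Fix $d\ge1$ and $\beta>0$, and fix $K,L$ large enough in terms of $d,\beta$. For $s\le D$, let $\Theta$ be the set of models satisfying the following conditions.

- **(A1)** $E\eta=0$, $\operatorname{Cov}\eta=I_d$, $Ee^{|\eta|^2/K^2}\le2$, and $\|g\|_{H^\beta}^2:=\int(1+|t|^2)^\beta|g^*|^2\le L^2$.
- **(A2)** $\Lambda^\top\Lambda\succeq sI_d$, and the rows of $\Lambda$ satisfy $|\lambda_j|\le K$.
- **(A3)** The coordinates $\epsilon_j$ are independent and centered, with $E\epsilon_j^8\le K^8$.

Let $\Theta_G\subset\Theta$ be the subclass with Gaussian noise and variances $\sigma_j^2\ge K^{-2}$. Factors are *pervasive* if $s\asymp D$ and *weak* if $s\ll D$. Different factors may have very different strengths.

For invertible $Q$, put $u_Q(x)=|\det Q|^{-1}u(Q^{-1}x)$, so that $g_Q$ is the density of $Q\eta$. Since $g$ is defined only up to rotation, we study
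$$\mathfrak R(\Theta)=\inf_{\hat g}\sup_\Theta E\operatorname{dist}(\hat g,g)^2,\qquad \operatorname{dist}(\hat g,g)=\min_{O\in\mathcal O(d)}\|\hat g-g_O\|_{L^2}.$$
Put $\nu=2\beta+d$. If the factors were observed, the rate would be the *oracle rate* $n^{-2\beta/\nu}$.

### 1.2 Previous results

The best previous results are those of Chakraborty and Dunson [1], for Gaussian noise and pervasive factors. Their estimator, FADE, is a kernel density estimator applied to principal component scores. They prove the following.

- The minimax risk is at least of order $n^{-2\beta/\nu}+(D\log n)^{-\beta}$.
- For $d\ge3$, FADE attains the oracle rate if $D\gtrsim n^{(\beta+2)/\nu}$ (when $\beta>d$) or $D\gtrsim n^{(\nu+6)/(3\nu)}\log n$ (when $\beta\le d$). For $d\le2$ their bounds miss the oracle rate, by a power of $n$ if $d=1$.
- For the density of $Y$, the minimax $L^1$ risk is at least of order $\min\{n^{-\beta/\nu},D^{d/4}n^{-1/2}\}+\min\{1,\sqrt{D/n}\}$. They match this in part of the range.

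They leave open the rate for intermediate $D$, the cases $d\le2$, data-driven tuning, and whether their gap is a real cost of FADE.

Several neighboring problems have been studied. Deconvolution with known, vanishing noise is treated in [2, 3]. For a bounded number of measurements with known loadings, unknown noise laws are treated in [4, 5, 6], often through Kotlarski's identity. With $m\to\infty$ measurements, Jochmans and Weidner [7] estimate the distribution function at the root-$n$ rate when $n/m^4\to0$. Zhong, Su and Fan [8] estimate the factor law consistently under Gaussian noise with $D\asymp n$. I know of no previous minimax rate for $g$ with weak factors, or with a growing number of unknown noise laws.

### 1.3 New results

Define
$$\kappa=\min\Big\{s,\frac{ns^2}{D}\Big\},\qquad 
r=n^{-2\beta/\nu}+\Big\{\kappa\log\big(e+n\kappa^{-\nu/2}\big)\Big\}^{-\beta}+\Big(\frac{\log n}{n}\Big)^{\beta}.$$
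The ratio $\kappa$ is familiar from high-dimensional clustering [9]. For pervasive factors, $\kappa\asymp D$. Unless stated otherwise, constants depend only on $d,\beta,K,L$.

**Theorem 1.** There are constants $n_0,\kappa_0$ such that the following hold whenever $n\ge n_0$ and $\kappa\ge\kappa_0$.

(a) $\mathfrak R(\Theta_G)\asymp r$.

(b) If $s\ge\sqrt{\log n}$, then $\mathfrak R(\Theta)\asymp r+s^{-2\beta}$. In particular, $\mathfrak R(\Theta)\asymp r$ if $s\ge\log n$.

(c) In each case the rate is attained by an explicit estimator that depends only on $d$ and $K$.

It follows that the oracle rate is attainable **if and only if** $\nu>2$ and $\kappa\gtrsim n^{2/\nu}$. For pervasive factors the threshold is $D\asymp n^{2/(2\beta+d)}$, even with $D$ unknown noise laws. For $d=1$ and $\beta\le1/2$, the oracle rate is unattainable however large $D$ is, because the scale of $\eta$ must be estimated.

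For $x\ge1$ put
$$T_x=\min\Big\{n^{1/\nu},\sqrt{x\log(e+nx^{-\nu/2})}\Big\},$$
so that $r\asymp T_\kappa^{-2\beta}+(\log n/n)^\beta$. The same frequency governs the density $p$ of $Y$.

**Theorem 2.** For $n\ge n_0$ and $\kappa_0\le s\le D$,
$$\inf_{\hat p}\sup_{\Theta_G}E\|\hat p-p\|_{L^1}\asymp\min\Big\{1,\sqrt{(D+T_D^{\,d})/n}\Big\}.$$

For $s=D$, the lower bounds in Theorems 1(a) and 2 use only perturbations $g\le2\phi$ of the standard normal density $\phi$, and loadings with $\Lambda^\top\Lambda=(1+o(1))DI$. Both rates therefore also hold over the smaller minimax class of [1].

**Proposition 3.** Let $s=D$ be large.

(a) With any fixed integrable radial kernel and any deterministic bandwidth, FADE has maximal risk at least $cD^{-2}$ over $\Theta_G$ when $D\le cn$. Here $c$ may depend on the kernel.

(b) If the Gaussian noise may be correlated, with covariance between $I$ and $2I$, then every estimator has maximal risk at least $cD^{-2}$, for every $n$.

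So for $\beta>2$, FADE is polynomially suboptimal, and independence in (A3) cannot be dropped. For example, take $d=3$ and $\beta=4$. Then [1] obtains the oracle rate for $D\gtrsim n^{6/11}$, FADE needs at least $n^{4/11}$, and the true threshold is $n^{2/11}$.

We do not treat $\kappa<\kappa_0$, or unknown noise laws with $s<\sqrt{\log n}$.

**The two main ideas.** A spectral score puts small weight on each coordinate. Its noise at high frequency therefore depends only on the individual noise laws at low frequency, and these can be estimated at the root-$n$ rate. For the lower bound with weak factors we integrate out $\Lambda$, which makes the observations dependent. We show that high-order differences of the likelihood in different latent variables remain almost orthogonal (Lemma 7). This replaces tensorization.

**Conventions.** The symbol $\|\cdot\|$ denotes the $L^2$ norm of a function or the operator norm of a matrix, and $\|Z\|_{\mathbb P}=(E|Z|^2)^{1/2}$. We take $n_0$ and $\kappa_0$ large. We repeatedly use the following fact, valid for each fixed $b>0$:
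$$\text{the root }T\text{ of }\ T^\nu e^{bT^2/\kappa}=n\ \text{ satisfies }\ T\asymp T_\kappa. \tag{1}$$
Indeed, $y=T^2/\kappa$ solves $y^{\nu/2}e^{by}=z:=n\kappa^{-\nu/2}$. Hence $y\asymp z^{2/\nu}$ for $z\le1$, and $y\asymp\log(e+z)$ for $z\ge1$. The root increases with $\kappa$, so it tends to infinity with $n$, uniformly in $\kappa\ge1$.

## 2. The estimator and the upper bounds in Theorem 1

Split the sample into four blocks of size $N=\lfloor n/4\rfloor$. The fourth is used only in Section 4.

### 2.1 Spectral weights

Let $\mathbf Y_a=M_a\Lambda^\top+E_a$, for $a=1,2$, be the $N\times D$ data matrices of the first two blocks. Let $U\Delta V^\top$ be the rank-$d$ truncated singular value decomposition of $\mathbf Y_1\mathbf Y_2^\top$. Define
$$W=\sqrt N\,\mathbf Y_2^\top V\Delta^{-1},$$
with rows $w_j$. Put $\omega=\sum_j|w_j|^2$ and $A=W^\top\Lambda$.

**Lemma 4.** With probability at least $1-C/n$, the singular values of $A$ lie in $[0.9,1.1]$, and
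$$\omega\le C/\kappa,\qquad \max_j|w_j|\le C/\min\{s,\sqrt{n\kappa}\}.$$

*Proof.* We use two published inequalities.

- Vershynin [10, Theorem 1.1]: if $E_a$ has $N$ rows and independent centered entries with bounded eighth moments, and $B$ is deterministic with $m$ columns, then $E\|E_aB\|\le C\|B\|\sqrt{N+m}$.
- Einmahl and Li [11, Section 3]: let $Z_i$ be independent and centered in a separable Banach space, let $q>2$, and put $v=\sup_{\|F\|_*\le1}\sum_iEF(Z_i)^2$. Then
$$P\Big(\Big\|\sum Z_i\Big\|\ge2E\Big\|\sum Z_i\Big\|+x\Big)\le e^{-x^2/(3v)}+C_qx^{-q}\sum E\|Z_i\|^q.$$

Suppose $\|B\|=1$, with rows $B_j$. Apply the second inequality to the matrices $(E_a)_{ij}e_iB_j^\top$, with $q=8$ and $x=\sqrt{N+m}$. Here $v\le K^2$, and the sum of eighth moments is at most $K^8Nm$. Thus $\|E_aB\|\le C\|B\|\sqrt{N+m}$ with probability at least $1-C/N$.

Let $\Lambda_+=\Lambda(\Lambda^\top\Lambda)^{-1}$, so that $\|\Lambda_+\|\le s^{-1/2}$. Let $\Pi=I-\Lambda_+\Lambda^\top$, an orthogonal projection. Put $\tilde M_a=M_a+E_a\Lambda_+$ and $R=E_1\Pi E_2^\top$. Then
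$$\mathbf Y_a=\tilde M_a\Lambda^\top+E_a\Pi,\qquad \mathbf Y_1\mathbf Y_2^\top=\tilde M_1\Lambda^\top\Lambda\tilde M_2^\top+R.$$
With probability at least $1-C/n$,
$$\|E_2\|\le C\sqrt{N+D},\quad \|E_a\Lambda_+\|\le C\sqrt{N/s},\quad \|R\|\le C\sqrt{N(N+D)}\le CNs/\sqrt\kappa,$$
and $\|M_a^\top M_a/N-I\|\le0.01$. For $R$ we conditioned on $E_2$, and the last bound is Chebyshev's inequality.

On this event the singular values of $\tilde M_a/\sqrt N$ lie in $[0.98,1.02]$, and Weyl's inequality gives $\Delta\succeq(Ns/2)I$. Since $\mathbf Y_1W=\sqrt N\,U$ and $\Pi W=\sqrt N\,\Pi E_2^\top V\Delta^{-1}$, we have
$$U=N^{-1/2}\tilde M_1A^\top+RV\Delta^{-1}.$$
The last term has norm at most $C/\sqrt\kappa$, which proves the claim about $A$. From $W=\Lambda_+A^\top+\Pi W$ we get
$$\|W\|\le Cs^{-1/2}+Cs^{-1}\sqrt{1+D/N}\le C\kappa^{-1/2},$$
so $\omega\le C/\kappa$.

Finally, put $y=\max\{1,(D/N^2)^{1/4}\}$. The scalar Einmahl–Li inequality with $q=4$ gives
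$$P(|E_2e_j|^2>CNy)\le e^{-cNy^2}+CN^{-3}y^{-4}.$$
As $D\le N^2y^4$, a union bound costs $C/N$. Hence $|w_j|\le\sqrt N\,|\mathbf Y_2e_j|\,\|\Delta^{-1}\|\le C\sqrt y/s$ for all $j$. If $y>1$, then $\sqrt y/s\le\sqrt D/(Ns)\le C/\sqrt{n\kappa}$. ∎

Until Section 2.5 we condition on the first two blocks and work on the event of Lemma 4. For a fresh observation put
$$\zeta=A\eta,\qquad b_j=A^{-\top}\lambda_j,\qquad X=W^\top Y.$$
Then
$$Y_j=b_j\cdot\zeta+\epsilon_j,\qquad X=\zeta+\sum_jw_j\epsilon_j.$$
The vector $\zeta$ has density $f=g_A$, with $\|f\|_{H^\beta}\le C$, and covariance $\Gamma=AA^\top$. The fourth moments of $X$ and $Y_j$ are bounded. Empirical averages below use the third block.

### 2.2 Loadings and variances

The second moments are
$$\Omega=EXX^\top=\Gamma+\sum_j\sigma_j^2w_jw_j^\top,\quad z_j=EXY_j=\Gamma b_j+\sigma_j^2w_j,\quad \mu_j=EY_j^2=b_j^\top\Gamma b_j+\sigma_j^2.$$
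Let $\hat\Omega,\hat z_j,\hat\mu_j$ be their empirical versions. Project the first onto $\{I/2\preceq\Omega\preceq2I\}$ and the second onto $\{|z|\le2K\}$. These convex sets contain the true values, so each error is at most $Cn^{-1/2}$ in $\|\cdot\|_{\mathbb P}$.

For $\tau\in[0,K^2]^D$ define
$$\hat\Gamma(\tau)=\hat\Omega-\sum_j\tau_jw_jw_j^\top\succeq I/4,\qquad \hat b_j(\tau)=\hat\Gamma(\tau)^{-1}(\hat z_j-\tau_jw_j).$$
Let $F_j(\tau)$ be $\hat\mu_j-\hat b_j(\tau)^\top\hat\Gamma(\tau)\hat b_j(\tau)$, clipped to $[0,K^2]$. This is principal-axis factoring with the weights held fixed. We have
$$|F_j(\tau)-F_j(\tau')|\le C|w_j||\tau_j-\tau_j'|+C\sum_k|w_k|^2|\tau_k-\tau_k'|.$$
Since $\omega$ is small, the coefficients sum to at most $1/2$. Thus $F$ is a contraction in the supremum norm and has a unique fixed point $\hat\tau$.

The moment identities give $\|F_j(\sigma^2)-\sigma_j^2\|_{\mathbb P}\le Cn^{-1/2}$. By Minkowski's inequality, $e=\max_j\|\hat\tau_j-\sigma_j^2\|_{\mathbb P}$ satisfies $e\le Cn^{-1/2}+e/2$. With $\hat\Gamma=\hat\Gamma(\hat\tau)$ and $\hat b_j=\hat b_j(\hat\tau)$, we conclude that for every $j$,
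$$\|\hat\tau_j-\sigma_j^2\|_{\mathbb P}+\|\hat b_j-b_j\|_{\mathbb P}+\|\hat\Gamma-\Gamma\|_{\mathbb P}\le Cn^{-1/2}. \tag{2}$$
Also $|\hat b_j|\le C$, and both $|\hat b_j\cdot w_j|$ and $|b_j\cdot w_j|$ are at most $1/2$.

### 2.3 The law of the score noise

Let $|u|\le u_0:=1/(2K)$. Then $\chi_j(u)=Ee^{iuY_j}$ lies within $1/4$ of $1$. The function $\psi_j(u)=\log Ee^{iu\epsilon_j}$ is well defined, and $|\psi_j(u)|\le K^2u^2$. The residual is
$$Y_j-b_j\cdot X=(1-b_j\cdot w_j)\epsilon_j-\sum_{k\ne j}(b_j\cdot w_k)\epsilon_k.$$
The last sum is centered and independent of $Y_j$. This yields an identity of Kotlarski type:
$$\psi_j'(u)=\frac{i\,E[(Y_j-b_j\cdot X)(e^{iuY_j}-1)]}{(1-b_j\cdot w_j)\chi_j(u)}.$$

Define $\hat\psi_j'$ by substituting $\hat b_j$ and empirical averages, with the empirical $\chi_j$ projected onto $\{|z-1|\le1/4\}$. The variables $Y_j(e^{iuY_j}-1)$ and $X(e^{iuY_j}-1)$ have $\|\cdot\|_{\mathbb P}$-norm at most $C|u|$. By (2) and the boundedness of $\hat b_j$, the numerator is $O(|u|)$ and is estimated with error $O(|u|n^{-1/2})$. Both denominators are bounded away from zero, and they differ by $O(n^{-1/2})$ in $\|\cdot\|_{\mathbb P}$. Hence $\hat\psi_j(u)=\int_0^u\hat\psi_j'$ satisfies
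$$\|\hat\psi_j(u)-\psi_j(u)\|_{\mathbb P}\le Cu^2n^{-1/2}.$$

For $|t|\le t_{\max}:=u_0/\max_j|w_j|$ we have
$$\chi(t):=Ee^{it\cdot X}=f^*(t)e^{\psi(t)},\qquad \psi(t)=\sum_j\psi_j(w_j\cdot t).$$
Let $\hat\psi(t)$ be $\sum_j\hat\psi_j(w_j\cdot t)$, projected onto the disc of radius $K^2\omega|t|^2$. Minkowski's inequality gives
$$|\psi(t)|,\ |\hat\psi(t)|\le K^2\omega|t|^2,\qquad \|\hat\psi(t)-\psi(t)\|_{\mathbb P}\le C\omega|t|^2n^{-1/2}. \tag{3}$$
Note that $D$ does not appear in this bound.

For the class $\Theta_G$, use instead $\hat\psi(t)=-\frac12\sum_j\hat\tau_j(w_j\cdot t)^2$ and $t_{\max}=\infty$. Then (3) follows directly from (2).

### 2.4 Adaptive deconvolution

We use block thresholding, in the spirit of [12]. Let $S_0=\{|t|\le1\}$ and $S_l=\{2^{l-1}<|t|\le2^l\}$. Write $\|\cdot\|_l$ for the $L^2(S_l)$ norm, and put
$$v_l=|S_l|/N,\qquad a_l=\exp(2K^2\omega4^l).$$
Call $l$ *eligible* if $2^l\le t_{\max}$ and $a_l^2v_l\le1$. There are $O(\log n)$ eligible shells.

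Let $\hat\chi$ be the empirical characteristic function of $X$. *Keep* an eligible shell if $\|\hat\chi\|_l^2>8a_lv_l$. Set $\hat f^*=\hat\chi e^{-\hat\psi}$ on the kept shells, and $\hat f^*=0$ elsewhere. We claim that for eligible $l$,
$$E\|\hat f^*-f^*\|_l^2\le Cm_l+C/n,\qquad m_l=\min\{\|f^*\|_l^2,\ a_l^2v_l\}. \tag{4}$$

Let $e_l=\|\hat\chi-\chi\|_l^2$, so that $Ee_l\le v_l$. Separating the diagonal and off-diagonal terms of this quadratic statistic gives
$$\operatorname{Var}e_l\le\frac{C|S_l|^2}{N^3}+\frac2{N^2}\iint_{S_l\times S_l}\big|\chi(t-t')-\chi(t)\overline{\chi(t')}\big|^2\,dt\,dt'\le\frac{Cv_l}N.$$
Here we used $\|\chi\|\le\|f^*\|\le C$ and $v_l\le1$. On the event $\{e_l>2a_lv_l\}$ we have $e_l\le2(e_l-Ee_l)^2/(a_lv_l)$. Therefore
$$a_lE[e_l;\ e_l>2a_lv_l]\le C/N. \tag{5}$$

If the shell is not kept, the error is $\|f^*\|_l^2\le a_l\|\chi\|_l^2\le a_l(16a_lv_l+2e_l)$. This contributes at most $18m_l$ to the expectation.

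If the shell is kept, the error is at most
$$2a_le_l+2\|\chi(e^{-\hat\psi}-e^{-\psi})\|_l^2.$$
By (3), the second term has expectation at most $Ca_l^2\|f^*\|_l^2/n$, which is at most $Cm_l$ by eligibility. For the first term there are two cases.

- If $\|f^*\|_l^2\ge2a_lv_l$, then $a_lEe_l\le m_l$.
- Otherwise, keeping the shell forces $e_l>2a_lv_l$, and (5) applies.

This proves (4).

An ineligible shell has error $\|f^*\|_l^2$. If $2^l\le t_{\max}$, this is at most $Cm_l$, because then $a_l^2v_l>1$. Summing over all shells, for every $1\le T\le t_{\max}$,
$$E\|\hat f-f\|^2\le C\Big(T^{-2\beta}+\frac{T^de^{CT^2/\kappa}}n+\frac{\log n}n\Big).$$
By (1), the best choice of $T$ gives
$$E\|\hat f-f\|^2\le C\min\{T_\kappa,t_{\max}\}^{-2\beta}. \tag{6}$$
Lemma 4 shows that $t_{\max}\ge c\min\{s,T_\kappa\}$.

### 2.5 Standardization

Differentiating along the segment from $I$ to $Q$ shows that, for smooth $u$ and $\|Q-I\|\le1/4$,
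$$\|u_Q-u\|\le C\|Q-I\|\big(\|u\|+\big\||x|\nabla u\big\|\big). \tag{7}$$

**Lemma 5.** Let $g$ satisfy (A1), and let $\|Q\|,\|Q^{-1}\|\le3$. Put $h=\sqrt{\log n/n}$ and $b=\min\{\beta,1\}$. Then
$$\|g_Q-g\|\le Ch^b\big(1+\sqrt n\,\|Q-I\|\big).$$

*Proof.* The bound is trivial if $\|Q-I\|>1/4$. Otherwise let $u=g*\mathsf k_h$, where $\mathsf k_h(x)=h^{-d}\mathsf k(x/h)$ and $\mathsf k$ is a smooth probability density supported in the unit ball. Plancherel's theorem gives $\|g-u\|\le Ch^b$ and $\|\nabla u\|\le Ch^{b-1}$.

Take $R=C\sqrt{\log n}$ with $C$ large. Minkowski's inequality and the tail bound in (A1) give
$$\big\||x|1_{|x|>R}\nabla u\big\|\le\|\nabla\mathsf k_h\|\,E[|\eta|+1;\ |\eta|>R-1]\le1.$$
Hence $\||x|\nabla u\|\le CRh^{b-1}\le C\sqrt n\,h^b$. Now apply (7) and the triangle inequality. ∎

The final estimator $\hat g$ is the real part of $\hat f_{\hat\Gamma^{-1/2}}$, projected onto the $L^2$ ball of radius $\sqrt{\log n}$. If some step is undefined, set $\hat g=0$.

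The matrix $O=\Gamma^{-1/2}A$ is orthogonal. With $Q=\hat\Gamma^{-1/2}\Gamma^{1/2}$ we have
$$\|\hat g-g_O\|\le C\|\hat f-f\|+\|(g_O)_Q-g_O\|.$$
By (2) and Lemma 5, the last term has mean square at most $C(\log n/n)^{\min\{\beta,1\}}\le Cr$. The failure event of Lemma 4 contributes at most $C\log n/n\le Cr$. Together with (6), this proves the upper bounds in Theorem 1, and part (c). ∎

## 3. The lower bounds in Theorem 1

We use Fano's inequality in the following standard form. If every ball of radius $\delta$ has prior mass at most $e^{-M}$, then any estimator is within $\delta$ of the truth with probability at most $(I+\log2)/M$. Here $I$ is the mutual information between the parameter and the data.

### 3.1 A hypercube of densities

Let $T,k$ be integers with $2\le k\le c_0T^2$, where $c_0$ is a small constant. Fix a nonzero $\varrho\in C_c^\infty((0,1)^d)$ with $|\varrho|\le1$. For a finitely supported sequence $z$ on $\mathbb Z^d$ and a function $u$, define
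$$\mathcal Sz(x)=\sum_l(-1)^{l_1}z_l\,\varrho(Tx-l),\qquad \mathcal Du(x)=\tfrac14\{2u(x)-u(x+e_1/T)-u(x-e_1/T)\}.$$
The bumps have disjoint supports. Hence $\|\mathcal Sz\|^2\asymp T^{-d}|z|^2$ and $\|\mathcal Sz\|_{H^\beta}\le CT^\beta\|\mathcal Sz\|$. The second bound is immediate for integer $\beta$ and follows by interpolation in general.

Because of the alternating signs,
$$\mathcal D^k\mathcal Sz=\mathcal S\bar z,\qquad \bar z_l=Ez_{l+Je_1},$$
where $J$ is a sum of $2k$ independent symmetric $\pm\frac12$ variables.

Put $N_0=\lceil16\sqrt k\rceil$. In $\{0,\dots,T-1\}^d$ choose $m=T^{d-1}\lfloor T/N_0\rfloor$ disjoint segments $I_b$, each consisting of $N_0$ consecutive points in the direction $e_1$. For $\theta\in\{\pm1\}^m$ and a small constant $a_0$, let
$$g_\theta=\phi+a\sum_b\theta_b\mathcal D^kv_b,\qquad v_b=\mathcal S1_{I_b},\qquad a=a_0T^{-\beta}.$$

*Admissibility.* The operator $\mathcal D^k$ is symmetric and annihilates quadratic polynomials. So $g_\theta$ has the same mass, mean and covariance as $\phi$. Also $\|g_\theta-\phi\|_{H^\beta}\le Ca_0$.

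The perturbation vanishes unless $x_2,\dots,x_d\in[0,1]$. Since $P(|J|\ge y)\le2e^{-y^2/k}$ and $k\le T^2$, it is bounded by $2ae^{-(|x_1|-2)_+^2}$. Thus $\phi/2\le g_\theta\le3\phi/2$, and (A1) holds. In the same way, $|\nabla(g_\theta-\phi)|\le CaT\phi$.

*Separation.* Suppose $z$ is constant on each segment and zero elsewhere. Then $|z_{\cdot+je_1}-z|^2\le4|j||z|^2/N_0$. Since $E|J|\le\sqrt k$, it follows that $|\bar z-z|\le|z|/2$. Consequently
$$\|g_\theta-g_{\theta'}\|^2\ge ca^2\,\#\{b:\theta_b\ne\theta_b'\}/m. \tag{8}$$

**Lemma 6.** Fix admissible noise laws. Draw $\Lambda$ independently of $\theta$, in such a way that (A2) holds with probability at least $3/4$. Suppose the laws of the data are within total variation distance $1/100$ whenever $\theta,\theta'$ differ in one coordinate. Then the minimax risk is at least $cT^{-2\beta}$.

*Proof.* Let $\theta$ be uniform. Its coordinates are independent, so
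$$I(\theta;\text{data})\le\sum_bI(\theta_b;\text{data}\mid\theta_{-b})\le m/100.$$
The last step holds because the Jensen–Shannon divergence is at most the total variation distance.

As in [1], we handle rotations with a net. By (7) and the rotation invariance of $\phi$, the map $O\mapsto(g_\theta)_O$ is $CaT$-Lipschitz. Take a net of $\mathcal O(d)$ with mesh $c/T$. It has two elements if $d=1$, and at most $(CT)^{d^2}$ otherwise.

Fix $u\in L^2$. If $\operatorname{dist}(u,g_\theta)\le c'a$, then $\|u-(g_\theta)_O\|\le2c'a$ for some $O$ in the net. For fixed $O$ and small $c'$, (8) shows that these $\theta$ form a set of Hamming diameter at most $m/4$. Such a set has mass at most $e^{-m/8}$.

For small $c_0$, $m$ exceeds a large multiple of $T^{d-1}$. So every ball of radius $c'a$ has mass at most $e^{-m/10}$, and Fano's inequality bounds the success probability by $1/2$. Discarding inadmissible $\Lambda$ leaves a failure probability of at least $1/4$. ∎

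We need a formula for the distance between neighbors. Suppose $\theta,\theta'$ differ only at $b$, and write $v=v_b$. This function is supported in $[0,1]^d$, with $|v|\le1$ and $\|v\|^2\le C\sqrt k\,T^{-d}$.

For a test function $|h|\le1$, let $\bar h=E[h(\text{data})\mid\eta_1,\dots,\eta_n]$. Let $g_\tau=(1-\tau)g_\theta+\tau g_{\theta'}$. Differentiating $g_\tau^{\otimes n}$ in $\tau$ and using the symmetry of $\mathcal D$ gives
$$E_{\theta'}h-E_\theta h=\pm2a\int_0^1E_\tau\sum_{i=1}^n\frac{v(\eta_i)}{g_\tau(\eta_i)}\,\mathcal D_i^k\bar h(\eta_1,\dots,\eta_n)\,d\tau, \tag{9}$$
where $\mathcal D_i$ acts on $\eta_i$.

### 3.2 The term $T_\kappa^{-2\beta}$

Take standard Gaussian noise. Give each factor its own group of $D'=\lfloor D/d\rfloor$ coordinates. Factors $2,\dots,d$ have loadings $\sqrt{s/D'}$ on their groups. The first factor has a loading vector $\lambda\in\mathbb R^{D'}$, chosen as follows.

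- If $D\le ns$, let $\lambda_j=\sqrt{s/D'}$. Here $\kappa=s$.
- If $D>ns$, draw $\lambda\sim N(0,\gamma I)$ with $\gamma=2s/D'$. Here $\gamma\le4d/n$ and $nD'\gamma^2\le8d\kappa$.

Let $x=(\eta_{11},\dots,\eta_{n1})$ collect the values of the first factor. Let $p_x$ be the density, given $x$, of all the data in the first group.

**Lemma 7.** Let $|x|^2\le9n$ and $R^2\le\log n$. The function
$$\mathcal K_{il}(\delta,\delta')=\int\frac{p_{x+\delta e_i}\,p_{x+\delta'e_l}}{p_x}$$
extends holomorphically to $|\delta|,|\delta'|\le R$. On that set,
$$|\mathcal K_{il}-1|\le b_{il}\,e^{C_1\kappa R^2},\qquad b_{il}=1_{i=l}+|x_ix_l|/n.$$

*Proof.* For deterministic $\lambda$ we have $\mathcal K_{il}=\exp(s\delta\delta'1_{i=l})$, and the claim is immediate.

For random $\lambda$, the $D'$ data columns are independent $N(0,\Sigma_x)$ vectors, where $\Sigma_x=I+\gamma xx^\top$. A Gaussian integral gives
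$$\mathcal K_{il}=\det\Big(I-\Sigma_x^{-1}(\Sigma_{x+\delta e_i}-\Sigma_x)\Sigma_x^{-1}(\Sigma_{x+\delta'e_l}-\Sigma_x)\Big)^{-D'/2}.$$
Define the $n\times2$ matrices
$$U=\big[e_i,\ (x+\delta e_i/2)/\sqrt n\big],\qquad U'=\big[e_l,\ (x+\delta'e_l/2)/\sqrt n\big].$$
Then $\Sigma_{x+\delta e_i}-\Sigma_x=\gamma\delta\sqrt n\,U\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)U^\top$, and similarly for $U'$. With $G=U^\top\Sigma_x^{-1}U'$ and $\varepsilon=n\gamma^2\delta\delta'$, the determinant equals
$$1-2\varepsilon(G_{11}G_{22}+G_{12}G_{21})+\varepsilon^2(\det G)^2.$$
This is a polynomial in $\delta,\delta'$.

All entries of $G$ are bounded. For $i\ne l$, the formula $\Sigma_x^{-1}=I-\gamma xx^\top/(1+\gamma|x|^2)$ gives
$$|G_{11}|\le C|x_ix_l|/n,\qquad |G_{12}|\le C|x_i|/\sqrt n,\qquad |G_{21}|\le C|x_l|/\sqrt n.$$
Moreover $|\varepsilon|\le C\log n/n$ and $b_{il}\le10$. So for all $i,l$, the determinant is within $C|\varepsilon|b_{il}\le1/2$ of $1$. Therefore
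$$|\log\mathcal K_{il}|\le CD'|\varepsilon|b_{il}\le C\kappa R^2b_{il}.$$
The claim follows from $|e^z-1|\le|z|e^{|z|}$. ∎

Let $c_1=\min\{c_0,1/36,1/(9C_1)\}$. Let $T$ be the root of $T^\nu e^{c_1T^2/\kappa}=n$, rounded up. By (1), $T\asymp T_\kappa$.

*Case 1: $c_1T^2/\kappa<2$.* Take $k=2$ and any fixed admissible $\Lambda$. Neighbors satisfy
$$n\chi^2(g_\theta,g_{\theta'})\le Ca_0^2nT^{-\nu}\le Ca_0^2.$$
By data processing, Lemma 6 applies when $a_0$ is small.

*Case 2: $c_1T^2/\kappa\ge2$.* Take $k=\lfloor c_1T^2/\kappa\rfloor$ and $R=3k/T$. Then $k\le4\log n$ and $R^2\le\kappa R^2\le9c_1k\le\log n$.

If $F$ is holomorphic on the disc of radius $R$, Cauchy's estimate on discs of radius $2k/T$ gives
$$|\mathcal D^kF(0)|\le(4T^2)^{-k}\sup_{[-k/T,k/T]}|F^{(2k)}|\le4^{-k}\sup|F|.$$

Fix $|x|^2\le9n$, and put $\ell_i=\mathcal D_i^kp_x/p_x$. The Gram matrix of the $\ell_i$ in $L^2(p_x)$ has entries $\mathcal D_\delta^k\mathcal D_{\delta'}^k(\mathcal K_{il}-1)(0,0)$. By Lemma 7, these are bounded in absolute value by $16^{-k}e^kb_{il}\le4^{-k}b_{il}$. The Gram matrix therefore has operator norm at most $10\cdot4^{-k}$.

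With the other factor coordinates fixed, $\bar h=\int\tilde h\,p_x$ for some $|\tilde h|\le1$ that does not depend on $x$. Thus
$$\sum_i(\mathcal D_i^k\bar h)^2=\sum_i\langle\tilde h,\ell_i\rangle_{L^2(p_x)}^2\le10\cdot4^{-k}.$$

Since $g_\tau\le3\phi/2$, we have $P_\tau(|x|^2>9n)\le e^{-n}$. On that event we use the trivial bound $|\mathcal D_i^k\bar h|\le1$. On its complement we apply Cauchy–Schwarz in (9). This gives
$$|E_{\theta'}h-E_\theta h|\le Ca\sqrt n\,\|v\|\,2^{-k}+Cne^{-n}.$$
The square of the first term is at most $Ca_0^2nT^{-\nu}e^{-k}\le Ca_0^2$. So neighbors are within total variation distance $1/100$ when $a_0$ is small.

It remains to check (A2) for random $\lambda$. In Case 2 we have $\kappa\le n^2$, so $\gamma\le C\sqrt{n/D}$. Together with $\gamma\le C/n$, this gives $\gamma^3\le C/D$. Hence
$$P(\max_j|\lambda_j|>K)\le2De^{-cD^{1/3}}.$$
Since $D>n$, both this bound and $P(|\lambda|^2<s)$ tend to zero. Lemma 6 now gives $\mathfrak R(\Theta_G)\ge cT_\kappa^{-2\beta}$.

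### 3.3 The term $s^{-2\beta}$ for unknown noise laws

Let every $\epsilon_j$ have the density $w(y)\propto(\sin(y/10)/y)^{10}$. It has a finite eighth moment, and its Fourier transform is supported in $[-1,1]$. Bernstein's inequality for band-limited functions gives $\|w^{(j)}\|_{L^1}\le1$ for all $j$.

Let each factor load on its own $s'=\min\{D',\lceil s\rceil\}$ coordinates, with loadings $\sqrt{s/s'}$. These loadings sum to at most $2s$. Leibniz's rule gives $|\partial_{x_i}^{2k}\bar h|\le(2s)^{2k}$, and hence
$$|\mathcal D_i^k\bar h|\le(s/T)^{2k}.$$

Take $k=\lceil\log n\rceil\le2s^2$ and $T=\lceil s\sqrt{2/c_0}\rceil$. Then $k\le c_0T^2$, and (9) is at most $Can(s/T)^{2k}\le Ca_0$ in absolute value. Lemma 6 gives $\mathfrak R(\Theta)\ge cs^{-2\beta}$.

### 3.4 The term $(\log n/n)^\beta$

This term is dominated by the oracle rate unless $d=1$ and $\beta\le1/2$, which we now assume.

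Choose a nonzero $\varrho_1\in C_c^\infty(0,1/4)$ whose moments of orders $0,1,2$ vanish. Choose $\varrho_2\in C_c^\infty(-1,1)$ whose moments of those orders are $0,0,1$. For a small constant $c_2$, put
$$\rho=1+\frac{c_2}{\sqrt n},\qquad R=\tfrac12\sqrt{\beta\log n},\qquad T=\frac1{2(\rho-1)R}\asymp\sqrt{\frac n{\log n}},$$
and
$$u(x)=a_0T^{-\beta}\sum_{l\in\mathbb Z\cap[RT,(R+1)T]}\varrho_1(Tx-l).$$
Then $\|u\|\asymp T^{-\beta}$ and $\|u\|_{H^\beta}\le Ca_0$. Also $|u|\le\phi/8$, because $\phi(R+2)=n^{-\beta/8+o(1)}$.

Let $g_0=\phi+u$ and $f_1=g_0+(\rho^2-1)\varrho_2$. The density $f_1$ has mean zero and variance $\rho^2$. So both $g_0$ and $g_1(x)=\rho f_1(\rho x)$ satisfy (A1).

Use standard Gaussian noise, with loadings $\sqrt{s/D}$ for $g_0$ and $\rho\sqrt{s/D}$ for $g_1$. The two data laws arise by passing samples from $g_0$ and $f_1$ through the same channel. Since $\chi^2(f_1,g_0)\le Cc_2^2/n$, their total variation distance is at most $1/2$.

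Suppose $u(x)\ne0$. Then $x\in[R,R+2]$, and $Tx$ has fractional part in $(0,1/4)$. So $T\rho x=Tx+x/(2R)$ has fractional part in $(1/2,1)$, and therefore $u(\pm\rho x)=0$. Since $\|g_1-\phi-\rho u(\rho\,\cdot)\|\le Cn^{-1/2}$, it follows that
$$\operatorname{dist}(g_0,g_1)\ge\|u\|-Cn^{-1/2}\ge cT^{-\beta}.$$
Le Cam's two-point bound completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

### 4.1 Upper bound

The estimator $\hat p=0$ has loss $1$, so assume $D\le n$. Then $\kappa=s$. We replace any estimate of $L^1$ norm above $2$ by zero. This never increases the loss and bounds it by $3$.

Work on the event of Lemma 4. Let $B$ and $\hat B$ have rows $b_j$ and $\hat b_j$. Let $\Sigma=\operatorname{diag}(\sigma_j^2)$ and $\hat\Sigma=\operatorname{diag}(\max\{\hat\tau_j,K^{-2}\})$. By (2),
$$\delta:=\|\hat B-B\|_F+\|\hat\Sigma-\Sigma\|_F\quad\text{satisfies}\quad E\delta\le C\sqrt{D/n}.$$
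The event $\delta>1$ therefore costs at most $C\sqrt{D/n}$. Condition on the first three blocks, and assume $\delta\le1$.

Let $\tilde p$ be the density of $\hat B\zeta+N(0,\hat\Sigma)$. Pinsker's inequality, applied conditionally on $\zeta$, gives $\|\tilde p-p\|_{L^1}\le C\delta$.

Put $J=(\hat B^\top\hat\Sigma^{-1}\hat B)^{-1}\hat B^\top\hat\Sigma^{-1}$. Choose $J'$ with $J'\hat B=0$ and $J'\hat\Sigma J'^\top=I_{D-d}$. In the coordinates $(JY,J'Y)$, the density $\tilde p$ is a product whose second factor is $\phi$. Let $q$ be the density of $JY$ under $p$. Then in these coordinates
$$\|p-q\otimes\phi\|_{L^1}\le2\|p-\tilde p\|_{L^1}\le C\delta.$$
It remains to estimate $q$ from the fourth block.

We have $\|J\|\le C/\sqrt s$, and hence $\|JB-I\|\le1/2$. From $J\hat B=I$ we also get $|J^\top t|\ge c|t|/\sqrt D$. So $JY$ has bounded moments of every order, and for $T\ge1$,
$$\int_{|t|>T}|q^*|^2\le CT^{-2\beta}e^{-cT^2/D}.$$
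Let $T$ solve $T^\nu e^{cT^2/D}=n$, with this value of $c$. Then $T\asymp T_D$.

Fix a Schwartz kernel $\mathsf k$ whose Fourier transform equals $1$ on the unit ball. On the annulus $\mathcal A_j=\{j-1\le|x|<j\}$, let $\hat q$ be the kernel estimator with bandwidth $1/t_j$, where $t_j=Tj^{(d+2)/\beta}$.

The $L^2(\mathcal A_j)$ norm of the bias is at most
$$Cj^{-d-2}T^{-\beta}e^{-cT^2/(2D)}=Cj^{-d-2}\sqrt{T^d/n}.$$
By the moment bounds and the decay of $\mathsf k$, the integrated variance on $\mathcal A_j$ is at most $C_Mt_j^dj^{-M}/n$ for every $M$. Applying Cauchy–Schwarz on each annulus and summing gives $E\|\hat q-q\|_{L^1}\le C\sqrt{T^d/n}$. The estimator $\hat q\otimes\phi$, written in the original coordinates, attains the claimed rate.

### 4.2 Lower bound

The bound $c\min\{1,\sqrt{D/n}\}$ is proved in [1, Theorem 4]. That proof uses a submodel of $\Theta_G$ with $g$ fixed, $\Lambda^\top\Lambda=DI$ and $I\preceq\Sigma\preceq2I$. We prove the bound $c\sqrt{T_D^d/n}$.

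Fix $\Lambda$ with $\Lambda^\top\Lambda=DI$, and let $\Sigma=I$. Then $L^1$ distances and Kullback–Leibler divergences between observation densities equal those between the densities $q=g*N(0,I/D)$.

Let $T\asymp T_D$ be the integer part of the root of $T^\nu e^{4dT^2/D}=n$. Let $k$ range over the $m=T^d$ points of $\{T,\dots,2T-1\}^d$. For $\theta\in\{\pm1\}^m$ and $a=a_0/\sqrt n$, define $g_\theta=\phi(1+P_\theta)$, where
$$P_\theta(x)=a\sum_k\theta_ke^{|k|^2/(2D+2)}\Big\{\sin(k\cdot x)-e^{(1-|k|^2)/2}\sum_{j=1}^dk_j\sin x_j\Big\}.$$
The function $P_\theta$ is odd, and $\int xP_\theta\phi=0$. So $g_\theta$ has the required mass, mean and covariance. The subtracted terms together are bounded by $CamTe^{-T^2/4}\le a$.

On the torus $\mathbb T^d$ with normalized measure, $\|P_\theta\|_{L^2(\mathbb T^d)}\le Ca_0T^{-\beta}$. Leibniz's rule and interpolation then give $\|\phi P_\theta\|_{H^\beta}\le Ca_0$. For uniform $\theta$, the Salem–Zygmund inequality gives
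$$E\|P_\theta\|_\infty\le CT^{-\beta}\sqrt{\log T}\to0.$$
So at least half of all $\theta$ satisfy $\|P_\theta\|_\infty\le1/2$, and these give admissible densities. Put the uniform prior on them.

Let $q_0$ be the $N(0,(1+1/D)I)$ density. Gaussian conditioning, as in [1], gives
$$q_\theta(x)=q_0(x)\Big\{1+a\sum_k\theta_k\sin\Big(\frac{D\,k\cdot x}{D+1}\Big)+e_\theta(x)\Big\},\qquad |e_\theta|\le a.$$
Hence the mutual information is at most $n\max_\theta\chi^2(q_\theta,q_0)\le Ca_0^2m$. Also
$$\|q_\theta-q_{\theta'}\|_{L^1}\ge ca\{\Phi(\theta-\theta')-2\},\qquad \Phi(z)=\Big\|\sum_kz_k\sin(k\cdot x)\Big\|_{L^1(\mathbb T^d)}.$$

The function $\Phi$ is convex and $1$-Lipschitz. For independent uniform $\theta,\theta'$, Jensen's and Khintchine's inequalities give $E\Phi(\theta-\theta')\ge E\Phi(\theta)\ge\sqrt{m/8}$. By Talagrand's inequality [13], a convex Lipschitz function of independent bounded variables has dimension-free sub-Gaussian tails. Therefore
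$$P\big(\Phi(\theta-\theta')\le\sqrt m/4\big)\le Ce^{-cm}.$$
This probability bounds the squared mass of any set of $\Phi$-diameter at most $\sqrt m/4$. So every $L^1$ ball of radius $c'a\sqrt m$ has prior mass at most $Ce^{-cm/2}$. For small $a_0$, Fano's inequality gives a risk of at least $ca\sqrt m\asymp\sqrt{T_D^d/n}$. ∎

## 5. Proof of Proposition 3

Let $g_0=\frac12N(0,\frac12I)+\frac12N(0,\frac32I)$. Let $g_1$ be the density of $(\sqrt{2D}\,\eta+Z)/\sqrt{2D+1}$, where $\eta\sim g_0$ and $Z$ is an independent standard normal vector. Both densities are radial, and
$$g_0^*(t)=e^{-|t|^2/2}\cosh\frac{|t|^2}4,\qquad g_1^*(t)=e^{-|t|^2/2}\cosh\frac{2D|t|^2}{4(2D+1)}.$$
These transforms differ by at least $c/D$ in $L^2(\{|t|\le1\})$.

Let $U_0$ have orthonormal columns and rows of norm $O(D^{-1/2})$. Model 0 has density $g_0$ and $\Lambda=\sqrt D\,U_0$. Model 1 has density $g_1$ and $\Lambda=\sqrt{2D+1}\,U_0$. Both have standard Gaussian noise.

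*Proof of (b).* Model 1 has the same data law as the model with density $g_0$, loadings $\sqrt{2D}\,U_0$ and noise covariance $I+U_0U_0^\top$. Since $\operatorname{dist}(g_0,g_1)\ge c/D$, the claim follows.

*Proof of (a).* FADE uses the rows of $\sqrt n\,U$ as scores, where $U$ holds the top $d$ eigenvectors of the $n\times n$ Gram matrix. The two models can be coupled so that their Gram matrices are
$$\mathbf X\mathbf X^\top+\mathbf Z\mathbf Z^\top\qquad\text{and}\qquad2\mathbf X\mathbf X^\top+\mathbf Z\mathbf Z^\top.$$
Here $\mathbf X$ has independent rows distributed as $\sqrt D\,\eta+Z$, and $\mathbf Z$ is an independent $n\times(D-d)$ standard Gaussian matrix.

Let $V$ be an orthonormal basis for the columns of $\mathbf X$, and put $\Pi=I-VV^\top$. With probability at least $1/2$, the $d$th eigenvalue of both Gram matrices is at least $nD/2$, and also $\|\mathbf Z\|\le C\sqrt n$ and $\|\mathbf Z^\top V\|\le C\sqrt D$. On this event, multiplying the eigenvector equation by $\Pi$ gives, in either model,
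$$\|\Pi U\|\le\frac{2\|\mathbf Z\|}{nD}\big(\|\mathbf Z^\top V\|+\|\mathbf Z\|\,\|\Pi U\|\big).$$
Hence $\|\Pi U\|\le C(nD)^{-1/2}$.

After a rotation, the two sets of scores therefore differ by at most $C(nD)^{-1/2}$ in root mean square. The Fourier transforms of the two FADE estimates then differ by at most $C(nD)^{-1/2}$ on the unit ball. So the two estimation errors sum to at least $c/D-C(nD)^{-1/2}$. This is at least $c/(2D)$ when $D/n$ is small. ∎

## References

1. S. Chakraborty and D. Dunson. Factor-assisted density estimation: when ambient dimension enables oracle rates. arXiv:2610.20944, 2026.
2. J. Fan. Deconvolution with supersmooth distributions. *Canad. J. Statist.* 20, 1992.
3. B. van Es and S. Gugushvili. Asymptotic normality of the deconvolution kernel density estimator under the vanishing error variance. *J. Korean Statist. Soc.* 39, 2010.
4. A. Delaigle, P. Hall and A. Meister. On deconvolution with repeated measurements. *Ann. Statist.* 36, 2008.
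5. S. Bonhomme and J.-M. Robin. Generalized non-parametric deconvolution with an application to earnings dynamics. *Rev. Econ. Stud.* 77, 2010.
6. J. Capitao-Miniconi, E. Gassiat and L. Lehéricy. Deconvolution of repeated measurements corrupted by unknown noise. arXiv:2409.02014.
7. K. Jochmans and M. Weidner. Inference on a distribution from noisy draws. *Econometric Theory* 40, 2024.
8. X. Zhong, C. Su and Z. Fan. Empirical Bayes PCA in high dimensions. arXiv:2012.11676.
9. M. Ndaoud. Sharp optimal recovery in the two component Gaussian mixture model. *Ann. Statist.* 50, 2022.
10. R. Vershynin. Spectral norm of products of random and deterministic matrices. *Probab. Theory Related Fields* 150, 2011. arXiv:0812.2432.
11. U. Einmahl and D. Li. Characterization of LIL behavior in Banach space. *Trans. Amer. Math. Soc.* 360, 2008. arXiv:math/0608687.
12. P. Hall, G. Kerkyacharian and D. Picard. Block threshold rules for curve estimation using kernel and wavelet methods. *Ann. Statist.* 26, 1998.
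13. M. Talagrand. A new look at independence. *Ann. Probab.* 24, 1996.
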